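\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{itemsep=0pt,topsep=2pt}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}

\newcommand{\HN}{\textsc{Hybridization Number}}
\newcommand{\BSP}{\textsc{Binary Shuffle Product}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\ex}{ex}

\title{Hybridization Number Parameterized by the Width of the Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\HN{} asks for a rooted phylogenetic network that displays $t$ given rooted binary trees on $n$ leaves and has as few reticulations as possible. It has been open whether the problem is fixed-parameter tractable with respect to the treewidth~$w$ of the output network. We show that it is not, unless $\mathrm{FPT}=\mathrm{W}[1]$. We first give algorithms. The hybridization number of two trees can be computed in $f(w)\cdot n$ time. For $t$ trees, the least number of reticulations in a network of treewidth at most~$w$ can be computed in $2^{O(w^2)}n^{O(tw)}$ time, and for scanwidth at most~$w$ in $2^{O(tw\log w)}n^{O(w)}$ time. We then prove that, already for three trees, the problem is $\mathrm{W}[i]$-hard for every~$i$ and has no $f(w)\cdot n^{o(w)}$-time algorithm under the Exponential-Time Hypothesis (ETH), even if $w$ bounds the directed cutwidth of an optimal network. It is also NP-hard for three trees whose display graph has constant treewidth, and for unboundedly many trees when $w$ is constant.
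\end{abstract}

\section{Introduction}

\paragraph*{Reticulate Evolution.}
Genes sampled from the same species often support different evolutionary trees. One reason is that lineages exchange genetic material, through hybridization or horizontal transfer. A history with such events is described by a \emph{phylogenetic network}, a directed acyclic graph in which some nodes, the \emph{reticulations}, have two parents~\cite{HRS10}. A gene is inherited from only one parent of each reticulation, so its tree is embedded in, or \emph{displayed by}, the network.

\paragraph*{Hybridization Number.}
Given a list~$\T$ of $t$ rooted binary trees on the same $n$ leaves, the \HN{} problem asks for the least number~$h(\T)$ of reticulations in a network that displays all of them~\cite{BGMS05}. We call a network attaining this number \emph{optimal}. The problem is one of the basic models for constructing networks from gene trees.

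\paragraph*{Hardness and Tractable Cases.}
Bordewich and Semple showed that \HN{} is NP-hard for two trees~\cite{BS07a} and fixed-parameter tractable in~$h$~\cite{BS07b}. Tractability in~$h$ extends to any number of binary trees~\cite{IL13}, and single-exponential algorithms are known for two~\cite{WBZ13} and three trees~\cite{IKLWZ16}. For two trees, the problem is equivalent to finding an acyclic agreement forest~\cite{BGMS05}. This equivalence fails for three trees~\cite{IKLWZ16}. For four trees, it is not even safe to solve a common cluster separately (see~\cite{WZ26}).

\paragraph*{Treewidth and Scanwidth.}
A network can have many reticulations and still be close to a tree, which makes width measures attractive parameters. Besides treewidth, the measure most used in phylogenetics is \emph{scanwidth}, which respects the direction of the arcs~\cite{BSW20}. Both work well when the network is part of the input. In particular, van Iersel, Jones and Weller showed how to decide whether a given network displays a given tree in $2^{O(w^2)}\cdot|N|$ time for treewidth~$w$~\cite{IJW23}, and in $2^{O(w\log w)}\cdot|N|^{O(1)}$ time given a tree extension of width~$w$~\cite{IJW26}.

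\paragraph*{Width Parameters for Hybridization Number.}
In \HN{}, the network is unknown, so there is no decomposition of it to start from. Van Iersel, Jones and Weller~\cite{IJW23} left open whether the problem is nevertheless fixed-parameter tractable in the treewidth of the output network. They suggested working with the \emph{display graph}~\cite{BL06}, obtained by gluing the input trees at their leaves. Its treewidth is bounded in terms of~$t$ and the treewidth of any network displaying the trees~\cite{JJKSW19}. The closest earlier result is by Kelk et al.~\cite{KISW16}, who expressed agreement forests in monadic second-order logic on the display graph. For \HN{}, they used a different formulation, which reproves tractability in~$h$ for two trees.

\paragraph*{Our Work.}
The question has two readings. One may be \emph{promised} that some optimal network has width at most~$w$, or one may \emph{constrain} the search to networks of width at most~$w$. Our main result (Theorem~\ref{thm:three}) answers both negatively. For three trees, both versions are $\mathrm{W}[i]$-hard for every~$i$, and under ETH neither can be solved in $f(w)\cdot n^{o(w)}$ time. This holds for treewidth, scanwidth and directed cutwidth alike. The same reduction shows that \HN{} is NP-hard for three trees whose display graph has constant treewidth. Its idea is that a path of the network can carry only one lineage of each tree, so a third tree can act as a lock for which two parts of the instance compete.

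We complement this in three ways. First, the hybridization number of two trees is fixed-parameter tractable in the treewidth of the display graph (Theorem~\ref{thm:two}), so three trees is the exact threshold for the promise version. Second, for every fixed~$t$, both versions can be solved in $f(w)\cdot n^{O(w)}$ time (Theorems~\ref{thm:tw} and~\ref{thm:sw}), so the exponent in our lower bound is tight. Third, if $t$ is unbounded, then both versions are NP-hard for constant~$w$ (Theorem~\ref{thm:many}). We do not determine whether the constrained version is fixed-parameter tractable for two trees.

\paragraph*{Organization of the Paper.}
Section~\ref{sec:prelims} fixes notation and defines the two versions. Section~\ref{sec:alg} contains the algorithms. Section~\ref{sec:hard}, which can be read independently of it, contains the lower bounds. Section~\ref{sec:disc} lists some remaining questions.

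\section{Preliminaries and Definitions}\label{sec:prelims}

\paragraph*{Networks and Embeddings.}
We write $V(G)$ and $A(G)$ for the nodes and arcs of a digraph~$G$, and $[t]$ for $\{1,\dots,t\}$. Connectivity refers to the underlying undirected graph. If $G$ has $\kappa(G)$ components, then its \emph{excess} and its \emph{cycle rank} are
\[
  \ex(G):=|A(G)|-|V(G)| \qquad\text{and}\qquad \beta(G):=\ex(G)+\kappa(G).
\]
The cycle rank is non-negative, does not increase when passing to a subgraph, and is zero exactly if the underlying graph is a forest.

A \emph{network} on a set~$X$ is an acyclic digraph with a single source, the \emph{root}, which has out-degree one. Its sinks, the \emph{leaves}, have in-degree one and are identified with the elements of~$X$. Every other node is a \emph{tree node} (in-degree one, out-degree two) or a \emph{reticulation} (in-degree two, out-degree one). We let $r(N)$ denote the number of reticulations of~$N$. A \emph{tree} is a network without reticulations, and a \emph{caterpillar} is a tree whose non-leaves form a path. In particular, all networks and trees are binary.

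A network~$N$ \emph{displays} a tree~$T$ on the same leaves if it contains a subdivision of~$T$ in which each leaf represents itself. By extending this subdivision upwards, we may assume that it contains the root of~$N$, and we then call it an \emph{embedding} of~$T$. Throughout, $\T=(T_1,\dots,T_t)$ is a list of trees on a set~$X$ of size $n\ge2$, and $h(\T)$ is the minimum of $r(N)$ over all networks displaying every~$T_i$.

\subsection{Network Width Measures}

We write $\tw(G)$ for the treewidth of the graph underlying~$G$, and refer to~\cite{CFK15} for tree decompositions, parameterized complexity and ETH.

\begin{definition}[scanwidth, cutwidth, see~\cite{BSW20}]
A \emph{tree extension} of an acyclic digraph~$G$ is a rooted tree~$\Gamma$ on~$V(G)$, with arbitrary degrees, in which the tail of each arc of~$G$ is a proper ancestor of its head. Let $\Gamma_v$ be the set consisting of~$v$ and its descendants in~$\Gamma$. The \emph{width} of~$\Gamma$ is the largest number of arcs of~$G$ entering a set~$\Gamma_v$. The \emph{scanwidth}~$\sw(G)$ is the least width of a tree extension. The \emph{(directed) cutwidth}~$\cw(G)$ is the least width of a tree extension that is a path, that is, of a topological order.
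\end{definition}

Taking $v$ and the tails of the arcs entering~$\Gamma_v$ as the bag of~$v$ gives a tree decomposition, so $\tw(G)\le\sw(G)\le\cw(G)$. Every network has a tree extension of minimum width in which each~$\Gamma_v$ induces a connected subgraph~\cite{BSW20}. In such an extension, the subtree of each child of~$v$ contains an out-neighbor of~$v$, so $v$ has at most two children.

We allow parallel arcs. This changes nothing: deleting one of two parallel arcs and suppressing its ends preserves the displayed trees, removes a reticulation, and increases none of the three widths.

The \emph{display graph}~$D(\T)$ results from the disjoint union of the trees by identifying equal leaves, and identifying all roots into a node~$\rho$. The following is a version of a bound of Janssen et al.~\cite{JJKSW19}.

\begin{lemma}\label{lem:display}
If $N$ displays~$\T$, then $\tw(D(\T))+1\le t\cdot(\tw(N)+1)$.
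\end{lemma}
\begin{proof}
Fix an embedding of each~$T_i$. Let each node~$u$ of~$T_i$ own its image, together with the nodes subdividing the arc entering~$u$. The nodes owned by a node of~$D(\T)$ form a connected set in~$N$, and adjacent nodes own sets that are joined by an arc. Each node of~$N$ has at most $t$ owners. Replacing each node by its owners in a tree decomposition of~$N$ therefore gives the required decomposition of~$D(\T)$.
\end{proof}

\subsection{Two Versions of the Problem}

\begin{quote}
\HN{}, constrained version\\
\textbf{Input:} a list~$\T$ of trees and integers~$R$ and~$w$\\
\textbf{Question:} Is $\T$ displayed by a network~$N$ with $r(N)\le R$ and $\tw(N)\le w$?
\end{quote}

The \emph{promise version} has the same input and asks whether $h(\T)\le R$. The input is promised to be such that, if the answer is yes, then some optimal network has treewidth at most~$w$. We define both versions for scanwidth and cutwidth in the same way.

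Any algorithm for the constrained version solves the promise version. So does any algorithm that computes~$h(\T)$ within a known time bound depending on the least width of an optimal network, since we can reject when the bound for width~$w$ is exceeded. Lower bounds for the promise version therefore exclude both kinds of algorithm.

\section{Algorithms for Networks of Small Width}\label{sec:alg}

We first treat two trees, where it suffices to work on the display graph. For more trees, we build the network together with its decomposition.

\subsection{Two Trees}

For $B\subseteq X\cup\{\rho\}$, let $T_i(B)$ be the smallest subtree of~$T_i$ connecting~$B$. An \emph{acyclic agreement forest} of $T_1$ and~$T_2$ is a partition of $X\cup\{\rho\}$ into blocks such that
\begin{enumerate}[(a)]
\item for each~$i$, the subtrees $T_i(B)$ are node-disjoint,
\item any three leaves of a block induce the same rooted triple in $T_1$ and~$T_2$, and
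\item the digraph on the blocks that has an arc $BB'$ whenever, for some~$i$, the root of $T_i(B)$ is a proper ancestor of the root of $T_i(B')$, is acyclic.
\end{enumerate}
The least number of blocks of such a forest is $h(T_1,T_2)+1$~\cite{BGMS05}. Kelk et al.~\cite{KISW16} expressed (a) and~(b) in monadic second-order logic (MSO), and we only need to add~(c).

\begin{theorem}\label{thm:two}
For two trees, $h(\T)$ can be computed in $f(\tw(D(\T)))\cdot n$ time for a computable function~$f$. In particular, the problem is fixed-parameter tractable in the least treewidth of any network displaying both trees.
\end{theorem}
\begin{proof}
We regard $D(\T)$ as a structure with directed arcs and with predicates for $T_1$, $T_2$, $X$ and~$\rho$. Connectivity, ancestry in~$T_i$, and the lowest common ancestor of a definable set are MSO-definable. Our formula has free variables $K_1\subseteq A(T_1)$, $K_2\subseteq A(T_2)$ and $Z\subseteq X\cup\{\rho\}$.

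For $x,y\in X\cup\{\rho\}$, let $x\sim_i y$ if $x$ and~$y$ are connected in $T_i-K_i$. We require that $\sim_1$ and $\sim_2$ coincide. The partitions arising in this way are exactly those satisfying~(a). Condition~(b) compares lowest common ancestors of pairs among three equivalent leaves. For~(c), let $x\to y$ if, in $T_1$ or in~$T_2$, the lowest common ancestor of the block of~$x$ is a proper ancestor of that of the block of~$y$. Then (c) holds if and only if there is no non-empty $U\subseteq X\cup\{\rho\}$ in which every~$x$ has some $y\in U$ with $x\to y$. Finally, we require that $Z$ meets every block.

The formula has constant length, and the least possible~$|Z|$ is $h(\T)+1$. Minimizing the size of a free set variable in a fixed MSO formula takes $f(\tw)\cdot n$ time~\cite{ALS91,Bod96}. The last statement follows from Lemma~\ref{lem:display}.
\end{proof}

\subsection{A Local Description of Solutions}

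As in the \textsc{Tree Containment} algorithms of~\cite{IJW23,IJW26}, we summarize a part of the network by the way in which the trees cross its boundary. Since the network is not given, we first describe all solutions by rules that can be checked node by node.

\begin{definition}[wiring]
A \emph{label} is a tuple in $\prod_{i\in[t]}(A(T_i)\cup\{\bot\})$. A \emph{type} consists of labelled in-slots and out-slots and has one of four forms.
\begin{enumerate}[(a)]
\item A \emph{root} has one out-slot, whose $i$th entry is the arc leaving the root of~$T_i$.
\item A \emph{leaf} $x\in X$ has one in-slot, whose $i$th entry is the arc entering~$x$ in~$T_i$.
\item A \emph{reticulation} has two in-slots and one out-slot. For each~$i$, one in-slot has the same $i$th entry as the out-slot, and the other has~$\bot$.
\item A \emph{tree node} has one in-slot and two out-slots. For each~$i$, either one out-slot has the same $i$th entry as the in-slot and the other has~$\bot$, or the in-slot has an arc~$uv$ and the out-slots have the two arcs leaving~$v$.
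\end{enumerate}
A \emph{wiring} is an acyclic digraph whose nodes have types, such that each arc occupies an out-slot of its tail and an equally labelled in-slot of its head, and no slot is occupied twice. It is \emph{complete} if it has exactly one root and all slots are occupied.
\end{definition}

\begin{lemma}\label{lem:wiring}
A leaf-labelled digraph is a network displaying~$\T$ if and only if it underlies a complete wiring.
\end{lemma}
\begin{proof}
``$\Rightarrow$'': Fix embeddings of the trees. Let the $i$th entry of an arc be the arc of~$T_i$ whose path contains it, or~$\bot$ if there is none. The resulting labels satisfy (a)--(d).

``$\Leftarrow$'': Let $E_i$ be the subgraph formed by the arcs whose $i$th entry is not~$\bot$. Each node of~$E_i$ other than the root has exactly one incoming arc in~$E_i$. By acyclicity, $E_i$ is an out-tree starting at the root. Follow it downwards. A path with entry~$uv$ continues until it either splits into the two arcs leaving~$v$ or ends in a leaf of type~$v$. Hence, $E_i$ is a subdivision of~$T_i$. Since every leaf of the wiring lies in~$E_1$, each element of~$X$ occurs exactly once.
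\end{proof}

Both dynamic programs below build wirings by operations with at most two arguments. Each wiring has a \emph{signature}. The signatures of the arguments determine whether an operation is permitted and what the signature of the result is. The \emph{cost} of the result is the sum of the costs of the arguments plus $0$ or~$1$, which is again determined by the operation and the signatures. This is a cheapest-derivation problem in the sense of Knuth~\cite{Knu77}.

\begin{observation}\label{obs:rounds}
If there are at most $s$ signatures, then the least cost of each of them is found in $s$ rounds, each of which tries all operations on the signatures found so far. All numbers involved have $O(s)$ bits.
\end{observation}
\begin{proof}
If a signature occurs twice on a root-to-leaf path of a derivation, then replacing the upper subderivation by the lower one does not increase the cost. So some cheapest derivation has at most $s$ operations on each such path. All derivations of this kind are covered after $s$ rounds, and they cost at most~$2^s$.
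\end{proof}

\subsection{Networks of Bounded Treewidth}

A \emph{boundaried wiring} is a wiring with at most one root in which some nodes, the \emph{boundary}, carry distinct names from $\{0,\dots,w\}$, and all slots of the other nodes are occupied. Its cost is the number of reticulations outside the boundary. Its signature records the type and the occupied slots of each named node, the reachability relation on the boundary, and whether there is a root outside the boundary.

\begin{theorem}\label{thm:tw}
The constrained version of \HN{} for treewidth can be solved in $2^{O(w^2)}n^{O(tw)}$ time.
\end{theorem}
\begin{proof}
We use five operations:
\begin{enumerate}[(1)]
\item create the empty wiring;
\item add an isolated boundary node;
\item add an arc between two boundary nodes;
\item remove a node from the boundary;
\item glue two wirings with equally named and typed boundaries along these boundaries.
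\end{enumerate}
An operation is permitted if its result is a boundaried wiring. A path in a glued wiring can change sides only at the boundary, so the signatures determine both acyclicity and the new reachability relation. They clearly determine the remaining conditions and data as well.

These operations correspond to the nodes of a nice tree decomposition with introduce-edge nodes~\cite[Section~7.3]{CFK15}. Hence, the wirings that can be built and have a root and an empty boundary are exactly the complete wirings of treewidth at most~$w$. By Lemma~\ref{lem:wiring}, it suffices to compare their least cost to~$R$.

Each tree has $2n-1$ arcs, so there are $(2n)^t$ labels and $n^{O(t)}$ types. This gives $2^{O(w^2)}n^{O(tw)}$ signatures, and Observation~\ref{obs:rounds} yields the running time.
\end{proof}

\subsection{Networks of Bounded Scanwidth}

For scanwidth, we can remove $t$ from the exponent of~$n$. An \emph{antichain} of a tree is a set of arcs no two of which lie on a common directed path.

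\begin{lemma}[{\cite[Section~3.1]{IJW26}}]\label{lem:antichains}
Let $T$ be a tree on~$X$ and let $X'\subseteq X$. At most $4^w$ antichains of~$T$ have size at most~$w$ and have exactly the leaves~$X'$ below them.
\end{lemma}

A wiring is \emph{pendant} if it has no root, all of its out-slots are occupied, and at most $w$ of its in-slots are free. Its signature is the multiset of labels of the free in-slots, and its cost is its number of reticulations. The signature is \emph{consistent} if, for each~$i$, the $i$th entries other than~$\bot$ are distinct and form an antichain of~$T_i$, and all $t$ antichains have the same leaves below them.

\begin{theorem}\label{thm:sw}
For $w\ge2$, the constrained version of \HN{} for scanwidth can be solved in $2^{O(tw\log w)}n^{O(w)}$ time.
\end{theorem}
\begin{proof}
An operation takes the disjoint union of at most two pendant wirings, adds one node, and joins each out-slot of this node to a free in-slot of the union. It is permitted if the result is a pendant wiring with a consistent signature, or a complete wiring. Complete wirings get one extra signature.

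The derivation of a complete wiring is a tree extension~$\Gamma$ of it. The arcs entering~$\Gamma_v$ correspond to the in-slots that are free just after adding~$v$, so $\Gamma$ has width at most~$w$.

Conversely, consider a complete wiring of scanwidth at most~$w$, and a tree extension~$\Gamma$ of width at most~$w$ in which each node has at most two children. No arc leaves a set~$\Gamma_v$. So, for each non-root~$v$, every root-to-leaf path in the embedding of~$T_i$ enters~$\Gamma_v$ exactly once if its leaf is in~$\Gamma_v$, and never otherwise. Hence, $\Gamma_v$ induces a pendant wiring with a consistent signature, and $\Gamma$ is a derivation.

To count consistent signatures, order their at most $w$ labels arbitrarily. There are at most $(w+1)(2n)^w$ choices for the number of labels and their first entries, and these determine the common leaf set. For each other tree, Lemma~\ref{lem:antichains} leaves at most $4^w$ antichains, each of which can be distributed over the labels in at most $w^w$ ways. Thus, there are $2^{O(tw\log w)}n^{O(w)}$ consistent signatures. Given the arguments, there are $O(n+w^22^t)$ operations to try, and Observation~\ref{obs:rounds} applies.
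\end{proof}

\section{Hardness for Three or More Trees}\label{sec:hard}

Our lower bounds must hold against arbitrary networks, in which unrelated parts of different trees may share arcs. We therefore start with a general construction that turns counting reticulations into counting components and cycles. We then apply it twice.

\subsection{Schemes and Their Realizations}

\begin{definition}[scheme]\label{def:scheme}
A \emph{scheme} with $t$ colors consists of disjoint sets $P$ of \emph{ports} and $Y$ of \emph{terminals}, a set of pieces, and a set of links. A \emph{piece} is a tree, with a color in~$[t]$, whose root is a port, whose leaves are terminals, and whose other nodes belong to no other piece. A \emph{link} is an arc from a terminal to a port. We require that
\begin{enumerate}[(a)]
\item pieces of the same color are node-disjoint, and so are distinct links,
\item each port and each terminal lies in a piece, but no terminal lies in pieces of all colors, and
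\item the union of all pieces and links is acyclic.
\end{enumerate}
\end{definition}

\begin{definition}[realization]
A \emph{realization} of a scheme is a digraph~$G$ that is the union of one subdivision of each piece, with the same root and leaves as the piece, such that
\begin{enumerate}[(a)]
\item subdivisions of pieces of the same color are node-disjoint,
\item the ports are sources and the terminals are sinks of~$G$, and
\item $G$ together with the links is acyclic.
\end{enumerate}
It is \emph{binary} if ports and terminals have degree one and all other nodes are tree nodes or reticulations.
\end{definition}

Subdivisions of different colors may overlap freely. When a realization is fixed, we identify each piece with its subdivision.

To turn a scheme into trees, we replace each port by a long chain of leaves. As in the kernelizations of~\cite{BS07b,IL13}, such a chain forces all trees through a common node of the network.

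\begin{construction}\label{con:trees}
Given a scheme, create a \emph{spare port}~$d_y$ for each terminal~$y$. Fix a budget $R\ge0$ and a \emph{skeleton}, that is, a tree~$S$ whose leaves are the spare ports and the ports that are not heads of links. Let $L:=2R+2$.

To \emph{expand} a digraph, replace each port or spare port~$q$ by a path $(v^q_1,\dots,v^q_L)$, and give each~$v^q_j$ a new leaf~$z^q_j$ as a child. The arc that entered~$q$ now enters~$v^q_1$, and the arc that left~$q$, if any, now leaves~$v^q_L$. Finally, suppress all nodes of in- and out-degree one.
\begin{enumerate}[(1)]
\item For $i\in[t]$, let $T_i$ be the expansion of the union of~$S$, the links, the pieces of color~$i$, and the arcs~$d_yy$ for all terminals~$y$ that lie in no piece of color~$i$. Let $\T:=(T_1,\dots,T_t)$.
\item For a binary realization~$G$, take the union of $S$, the links and~$G$. For each terminal~$y$, subdivide the arc entering~$y$ and add an arc from~$d_y$ to the new node. Call the result~$N^\circ(G)$, and let $N(G)$ be its expansion.
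\end{enumerate}
\end{construction}

The union in~(1) is acyclic, and each of its nodes except the root of~$S$ has exactly one parent. Thus, the $T_i$ are trees. Their common leaf set consists of the~$z^q_j$ and the terminals that are not tails of links.

\begin{lemma}\label{lem:upper}
For each binary realization~$G$, the network~$N(G)$ displays~$\T$, has $\ex(G)+|P|+|Y|$ reticulations, and satisfies $\cw(N(G))\le\cw(N^\circ(G))+1$.
\end{lemma}
\begin{proof}
The digraph~$N^\circ(G)$ is acyclic and contains a subdivision of each union in~(1), so $N(G)$ displays~$\T$. Since $G$ has $|P|$ sources, it has $|A(G)|-(|V(G)|-|P|)$ reticulations, and we add one per terminal. For the width, replace each~$q$ by $v^q_1,z^q_1,\dots,v^q_L,z^q_L$ in a topological order. This increases the width by at most one, and suppressing nodes does not increase it.
\end{proof}

\begin{lemma}\label{lem:lower}
If $h(\T)\le R$, then there is a realization~$G$ with $\ex(G)+|P|+|Y|\le h(\T)$.
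\end{lemma}
\begin{proof}
Let $N$ be an optimal network with embeddings $E_1,\dots,E_t$, and let $q$ be a port or spare port. For each odd $j<L$, consider the smallest subtree of~$E_1$ connecting $z^q_j$ and~$z^q_{j+1}$. These $R+1$ subtrees are node-disjoint, so one of them contains no reticulation of~$N$. Each of its nodes has a unique parent in~$N$. Walking upwards from its two leaves shows that it is contained in every~$E_i$. Hence, its top node, which we call~$\hat q$, is the image of~$v^q_j$ in every~$E_i$.

For a terminal~$y$, let $\hat y:=\hat p$ if there is a link~$yp$, and let $\hat y$ be the leaf~$y$ otherwise. Consider a piece of color~$i$, or an arc~$d_yy$ used for~$T_i$, and let $q$ be its root. Its \emph{copy} is the subtree of~$E_i$ that connects~$\hat q$ to the nodes~$\hat y$ of its terminals. The copy is a subdivision of the original. Since each~$\hat q$ is the image of the same chain node in all embeddings, it is not an inner node of any copy. Two copies in the same~$E_i$ can meet only in a node $\hat y=\hat p$ for a link~$yp$, which is then a leaf of one and the root of the other.

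Let $G^+$ be the union of all copies, where we split each such node $\hat y=\hat p$ into a sink~$y$, which keeps the incoming arcs, and a source~$p$, which keeps the outgoing arcs. Rename the remaining nodes~$\hat q$ to~$q$. By Definition~\ref{def:scheme}(b), the sources of~$G^+$ are exactly the $|P|+|Y|$ ports and spare ports. All other nodes have in-degree one or two, and those of in-degree two are distinct reticulations of~$N$. Counting arcs by their heads gives
\[
  r(N)\ge\ex(G^+)+|P|+|Y|.
\]

Let $G\subseteq G^+$ be the union of the copies of the pieces. A cycle in~$G$ together with the links would yield a closed walk in~$N$, so $G$ is a realization. It contains all terminals. Hence, each node of~$G^+$ outside~$G$ has an outgoing arc, which is not in~$G$. This shows that $\ex(G)\le\ex(G^+)$.
\end{proof}

\subsection{From Shuffle Product to Lock Systems}

We reduce from the following problem.

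\begin{quote}
\BSP{}\\
\textbf{Input:} words $s_1,\dots,s_k$ and~$s$ over $\{0,1\}$\\
\textbf{Question:} Can $s$ be obtained by interleaving $s_1,\dots,s_k$?
\end{quote}

\begin{proposition}[\cite{BBB16,BM26}]\label{prop:shuffle}
\BSP{} is NP-hard and, parameterized by~$k$, it is $\mathrm{W}[i]$-hard for every~$i$. Under ETH, it cannot be solved in $f(k)\cdot|s|^{o(k)}$ time for any computable~$f$.
\end{proposition}

Indeed, van Bevern et al.~\cite{BBB16} reduce \textsc{Dominating Set} with solution size~$k$ to an instance with $k+2$ source words in polynomial time. This gives NP-hardness and, by~\cite{CHKX06}, the ETH bound. Bodlaender and Mallem~\cite{BM26} prove XNLP-completeness, which implies $\mathrm{W}[i]$-hardness for all~$i$~\cite{BGNS21}. We assume that all~$s_i$ are non-empty and that $|s|=\sum_i|s_i|$.

\begin{definition}[lock system]
A \emph{lock system} consists of \emph{processes} and \emph{locks}. Each lock has two distinct processes as its first and second \emph{user}, and it is initially held by at most one of them. Each process is a non-empty sequence of \emph{events} $+\ell$ (acquire) and $-\ell$ (release) on locks~$\ell$ that it uses. A process acquires only locks that it does not hold and releases only locks that it holds. After all events, each lock is held by at most one user.

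A \emph{schedule} is a linear order of all events that respects the order within each process. It is \emph{valid} if no lock is ever held by both of its users.
\end{definition}

In the next construction, the process~$W_i$ spells~$s_i$, and $M_1$ spells~$s$. The other processes~$M_i$ relay the current letter of~$s$, and the processes~$U_i$ ensure that only one~$W_i$ works at a time. Relaying keeps all locks between neighboring indices, which will keep the display graph narrow.

\begin{construction}\label{con:locks}
Create processes $M_i$, $U_i$ and~$W_i$ for each $i\in[k]$. Create the following locks \emph{of index~$i$}, where $\sigma$ ranges over $\{0,1,\#\}$ and the last three columns apply only if $i<k$.
\[
\begin{array}{l|cc|ccc}
\text{lock} & g_i^\sigma & b_i & m_i^\sigma & u_i & x_i\\ \hline
\text{users} & M_i,W_i & U_i,W_i & M_i,M_{i+1} & U_i,U_{i+1} & W_i,U_{i+1}\\
\text{initial holder} & M_i & U_i & M_i & U_i & \text{none}
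\end{array}
\]
The processes consist of the following \emph{blocks}, from which events on non-existent locks are omitted. The bar divides a block into two halves.
\begin{enumerate}[(1)]
\item For each symbol~$\sigma$ of $s[1]\,\#\,s[2]\,\#\cdots s[|s|]\,\#$, in order, $M_i$ has the $\sigma$-block
\[(+m_{i-1}^\sigma,\,-m_i^\sigma,\,-g_i^\sigma \mid +g_i^\sigma,\,+m_i^\sigma,\,-m_{i-1}^\sigma).\]
\item $U_i$ has $|s_i|+\dots+|s_k|$ copies of the block
\[(+u_{i-1},\,+x_{i-1},\,-u_i,\,-b_i \mid +b_i,\,+u_i,\,-x_{i-1},\,-u_{i-1}).\]
\item For each letter~$\sigma$ of~$s_i$, in order, $W_i$ has the block
\[(+b_i,\,+x_i,\,+g_i^\sigma,\,-g_i^\sigma,\,+g_i^\#,\,-g_i^\#,\,-x_i,\,-b_i).\]
\end{enumerate}
\end{construction}

Every block restores the set of locks held by its process, so this is a lock system. It has at most nine locks of each index.

\begin{lemma}\label{lem:shuffle}
The word~$s$ is an interleaving of $s_1,\dots,s_k$ if and only if the lock system has a valid schedule.
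\end{lemma}
\begin{proof}
``$\Rightarrow$'': We handle the letters of~$s$ in order. Suppose that the next letter~$\sigma$ comes from~$s_i$.
\begin{enumerate}[(1)]
\item $U_1,\dots,U_i$ perform the first halves of their next blocks, and $W_i$ acquires $b_i$ and~$x_i$.
\item $M_1,\dots,M_k$ perform the first halves of their next blocks, $W_i$ acquires and releases~$g_i^\sigma$, and $M_k,\dots,M_1$ perform the second halves.
\item Step~(2) is repeated with $\#$ in place of~$\sigma$.
\item $W_i$ releases $x_i$ and~$b_i$, and $U_i,\dots,U_1$ perform the second halves of their blocks.
\end{enumerate}
Each lock is free when it is acquired, and all blocks are used up at the end.

``$\Leftarrow$'': Fix a valid schedule. Whenever $M_i$ lacks $g_i^\sigma$ or~$m_i^\sigma$, it is inside a $\sigma$-block and, if $i>1$, it holds~$m_{i-1}^\sigma$. By induction, whenever $W_i$ holds~$g_i^\sigma$, the process~$M_1$ is inside a $\sigma$-block. Similarly, whenever $U_j$ with $j>1$ lacks $b_j$ or~$u_j$, it holds $u_{j-1}$ and~$x_{j-1}$. So, whenever $W_j$ holds~$b_j$, each~$x_i$ with $i<j$ is held by~$U_{i+1}$.

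Call the period from $+g_i^\sigma$ to $-g_i^\#$ in a block of~$W_i$ a \emph{core}. During a core, $W_i$ holds~$b_i$ and, if $i<k$, also~$x_i$. Hence, no two cores overlap, and their order defines an interleaving~$s'$ of $s_1,\dots,s_k$. During a core for the letter~$\sigma$, the process~$M_1$ is first inside a $\sigma$-block and later inside a $\#$-block. Successive cores are therefore matched to strictly increasing positions of~$s$ carrying the right letters. Thus, $s'$ is a subsequence of~$s$, and $|s'|=|s|$ implies $s'=s$.
\end{proof}

\subsection{From Lock Systems to Three Trees}

We now represent each lock by a cycle of pieces. A realization saves a reticulation by folding this cycle into a tree. Folding pushes the pieces of both users onto one path, along which only one of them can have color~$3$ at a time.

\begin{construction}\label{con:scheme}
Take the lock system of Construction~\ref{con:locks}, and let $\Lambda$ be its number of locks. Create a port~$p_e$ and a terminal~$y_e$ for each event~$e$, and a port~$p_\ell$ and a terminal~$y_\ell$ for each lock~$\ell$. Add a link $y_ep_{e'}$ whenever $e'$ directly follows~$e$ in a process.

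For each lock~$\ell$ and each $j\in\{1,2\}$, let $e_1,\dots,e_q$ be the events on~$\ell$ of its $j$th user, and write $y_{e_{q+1}}:=y_\ell$. Create the pieces
\begin{itemize}
\item $Q_0$, consisting of an arc from~$p_\ell$ to~$y_{e_1}$, and
\item $Q_m$ for each $m\in[q]$, with root~$p_{e_m}$ and the two leaves $y_{e_m}$ and~$y_{e_{m+1}}$.
\end{itemize}
The piece~$Q_m$ has color~$3$ if the user holds~$\ell$ after its first $m$ events on~$\ell$, and color~$j$ otherwise.

Let $R:=|P|+|Y|-\Lambda$. The skeleton~$S$ has a path, the \emph{backbone}, from which the following hang for $i=1,\dots,k$, from top to bottom. First come $p_\ell$ and~$d_{y_\ell}$ for all locks~$\ell$ of index~$i$. Then comes one caterpillar for each of $M_i$, $U_i$ and~$W_i$. Its leaves are, from the top, the port of the first event of the process, followed by the spare ports~$d_{y_e}$ of all its events in order.
\end{construction}

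Two pieces meet only if they are consecutive pieces of one user, or the two first or the two last pieces of a lock. In each case, their colors differ. Each terminal lies in exactly two pieces. Listing the ports~$p_\ell$ first, the terminals~$y_\ell$ last, and the other nodes along any schedule shows acyclicity. Hence, we have defined a scheme with three colors.

\begin{lemma}\label{lem:sound}
Every realization~$G$ has $\ex(G)\ge-\Lambda$. If equality holds, then there is a valid schedule.
\end{lemma}
\begin{proof}
The pieces of one lock form a connected subgraph of~$G$, so $\kappa(G)\le\Lambda$ and $\ex(G)=\beta(G)-\kappa(G)\ge-\Lambda$. Suppose that equality holds. Then the graph underlying~$G$ is a forest. Let $\tau$ number the nodes in a topological order of~$G$ together with the links. If $e$ precedes~$e'$ in a process, then
\begin{equation}\label{eq:windows}
  \tau(p_e)<\tau(y_e)<\tau(p_{e'})<\tau(y_{e'}).
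\end{equation}

Fix a lock~$\ell$, and let $\Pi$ be the unique undirected path from~$p_\ell$ to~$y_\ell$. The pieces of either user form a connected subgraph containing both ends of~$\Pi$. Thus, every arc of~$\Pi$ lies in a piece of the first user and in a piece of the second.

\emph{The path~$\Pi$ is directed.} It starts at a source and ends at a sink. So, if it is not directed, then two of its arcs enter the same node. No piece contains both of these arcs, so this node lies in four distinct pieces. Two of them have the same color, a contradiction.

\emph{Each event has a position on~$\Pi$.} Let $Q_0,\dots,Q_q$ be the pieces of one user and let $m\in[q]$. By~\eqref{eq:windows}, all nodes of $Q_0,\dots,Q_{m-1}$ have number at most~$\tau(y_{e_m})$, and all nodes of $Q_m,\dots,Q_q$ have number at least~$\tau(p_{e_m})$. In particular, pieces whose subscripts differ by two or more are disjoint. The two unions $Q_0\cup\dots\cup Q_{m-1}$ and $Q_m\cup\dots\cup Q_q$ together cover the arcs of~$\Pi$, and they contain its first and last node, respectively. Hence, they share a node~$\pi(e_m)$ of~$\Pi$, and
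\begin{equation}\label{eq:position}
  \pi(e_m)\in Q_{m-1}\cap Q_m,\qquad \tau(p_{e_m})\le\tau(\pi(e_m))\le\tau(y_{e_m}).
\end{equation}
Put $\pi(e_0):=p_\ell$ and $\pi(e_{q+1}):=y_\ell$. For $0\le m\le q$, the piece~$Q_m$ is a connected subgraph of a forest, so it contains the whole segment of~$\Pi$ from $\pi(e_m)$ to~$\pi(e_{m+1})$.

\emph{The positions give a valid schedule.} Order all events~$e$ by $\tau(\pi(e))$, breaking ties arbitrarily. By \eqref{eq:windows} and~\eqref{eq:position}, this is a schedule. Consider the moment just after an event~$e$ on~$\ell$, when the two users have performed $m$ and~$m'$ events on~$\ell$. Since $\tau$ increases along~$\Pi$, the node~$\pi(e)$ lies in the segment of the piece~$Q_m$ of the first user, and in the segment of the piece~$Q_{m'}$ of the second. These pieces cannot both have color~$3$. Thus, at most one user holds~$\ell$.
\end{proof}

\begin{lemma}\label{lem:complete}
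If there is a valid schedule, then there is a binary realization~$G$ with $\ex(G)=-\Lambda$ and $\cw(N(G))=O(k)$.
\end{lemma}
\begin{proof}
For each lock~$\ell$, create a directed path from~$p_\ell$ to~$y_\ell$. For each event~$e$ on~$\ell$, in the order of the schedule, put two consecutive nodes $\alpha_e$ and~$\gamma_e$ on this path, and add the arcs $p_e\alpha_e$ and~$\gamma_ey_e$. The underlying graph of the result~$G$ is a forest with $\Lambda$ components, so $\ex(G)=-\Lambda$.

The piece~$Q_m$ of a user runs along the path from~$\alpha_{e_m}$ to~$\gamma_{e_{m+1}}$, starting at~$p_\ell$ if $m=0$ and ending at~$y_\ell$ if $m=q$. If $e$ is an event of the $j$th user, then $\alpha_e$ and~$\gamma_e$ lie in exactly three pieces. Two belong to this user and have colors $j$ and~$3$. The third is the current piece of the other user. By validity, that user does not hold~$\ell$ when $e$ occurs, so the third color is~$3-j$. Hence, pieces of the same color are disjoint.

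We now give a topological order of~$N^\circ(G)$, which also shows that $G$ together with the links is acyclic. Start with the backbone and all nodes $p_\ell$ and~$d_{y_\ell}$. Then go through the schedule. For each event~$e$, list its \emph{group} in topological order. The group consists of $p_e$, $\alpha_e$, $\gamma_e$, $d_{y_e}$, $y_e$, the reticulation above~$y_e$, and those parents of $p_e$ and~$d_{y_e}$ in~$S$ that are not yet listed. Finish with all~$y_\ell$ and the reticulations above them.

The first and last parts have $O(k)$ nodes, and each group has constant size. A cut between two groups contains at most two arcs per process, namely a skeleton arc and a link. It also contains at most two arcs per lock, namely an arc of its path and the arc leaving~$d_{y_\ell}$. Thus, the width is~$O(k)$, and Lemma~\ref{lem:upper} applies.
\end{proof}

If we do not fold the cycles, then the processes need not be interleaved at all.

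\begin{lemma}\label{lem:narrow}
Whether or not there is a valid schedule, there is a binary realization~$G_0$ such that $\cw(N(G_0))$ is bounded by an absolute constant.
\end{lemma}
\begin{proof}
Take the union of the pieces, without identifying any arcs. Make it binary by merging the two arcs entering each terminal in a new reticulation, and letting the two arcs leaving each~$p_\ell$ start at a new child of~$p_\ell$. Call the result~$G_0$. Define the group of an event~$e$ as before, with $\alpha_e$ and~$\gamma_e$ replaced by the inner node of the piece rooted at~$p_e$ and the new reticulation at~$y_e$.

Order $N^\circ(G_0)$ in rounds $i=1,\dots,k+1$, skipping whatever does not exist. Round~$i$ lists
\begin{enumerate}[(1)]
\item the backbone nodes for index~$i$ and, for each lock~$\ell$ of index~$i$, the port~$p_\ell$, its child and~$d_{y_\ell}$,
\item the groups of all events of~$M_i$, then of~$U_i$, then of~$W_i$, and
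\item for each lock~$\ell$ of index~$i-1$, the two reticulations above~$y_\ell$, and $y_\ell$ itself.
\end{enumerate}
The users of a lock of index~$i$ have index $i$ or~$i+1$, so this order is topological. Parts (1) and~(3) and all groups have constant size. A cut next to a group in round~$i$ contains at most one backbone arc and at most two arcs for each of three processes. It further contains at most three arcs for each of the at most $18$ locks of index $i-1$ or~$i$, namely one per user and the arc leaving~$d_{y_\ell}$. Thus, the width is constant.
\end{proof}

\begin{theorem}\label{thm:three}
For three binary trees, and for each of treewidth, scanwidth and directed cutwidth, the promise version and the constrained version of \HN{}
\begin{enumerate}[(a)]
\item are $\mathrm{W}[i]$-hard with respect to~$w$ for every~$i$, and
\item cannot be solved in $f(w)\cdot n^{o(w)}$ time for any computable~$f$, unless ETH fails.
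\end{enumerate}
Moreover, there is a constant~$c$ such that deciding whether $h(\T)\le R$ is NP-hard for three binary trees with $\tw(D(\T))\le c$.
\end{theorem}
\begin{proof}
Given an instance of \BSP{}, apply Constructions~\ref{con:locks}, \ref{con:scheme} and~\ref{con:trees}. This yields three trees~$\T$ and the budget~$R$ in polynomial time.

Suppose that $h(\T)\le R$. By Lemmas~\ref{lem:lower} and~\ref{lem:sound}, some realization~$G$ satisfies
\[
  -\Lambda\le\ex(G)\le h(\T)-|P|-|Y|\le-\Lambda.
\]
Hence, $h(\T)=R$ and there is a valid schedule. By Lemma~\ref{lem:shuffle}, we started with a yes-instance.

Conversely, for a yes-instance, Lemmas~\ref{lem:shuffle}, \ref{lem:complete} and~\ref{lem:upper} give a network that displays~$\T$, has $R$ reticulations, and has cutwidth at most $w:=c'k$ for an absolute constant~$c'$. By the previous paragraph, it is optimal. Since $\tw\le\sw\le\cw$, the instance $(\T,R,w)$ satisfies the promise for all three measures, and it has the correct answer in both versions. Now (a) and~(b) follow from Proposition~\ref{prop:shuffle}. Finally, $\tw(D(\T))$ is bounded by a constant by Lemmas~\ref{lem:narrow}, \ref{lem:upper} and~\ref{lem:display}.
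\end{proof}

Repeating a tree extends Theorem~\ref{thm:three} to every fixed $t\ge3$.

\subsection{Many Trees and Constant Width}

Finally, we show that the exponential dependence on~$t$ in Theorems~\ref{thm:tw} and~\ref{thm:sw} cannot be made polynomial unless $\mathrm{P}=\mathrm{NP}$. We reduce from \textsc{3-Coloring}.

\begin{construction}\label{con:color}
Let $H$ be a non-empty graph without isolated vertices. Add three \emph{new} vertices and one extra edge consisting of all three of them. For each vertex~$v$, create a port~$p_v$ and terminals $a_v,b_v,c_v,a'_v,b'_v,c'_v$. For each edge~$e$, create two colors $(e,1)$ and~$(e,2)$. For each $v\in e$, create one piece of each of these colors, both rooted at~$p_v$, with the respective shapes
\[
  \bigl(((a_v,b_v),c_v),\,((a'_v,b'_v),c'_v)\bigr)
  \qquad\text{and}\qquad
  \bigl((a_v,(b_v,c_v)),\,(a'_v,(b'_v,c'_v))\bigr).
\]
There are no links. Let $R:=|P|+|Y|+3$ and fix an order of the vertices. The skeleton is a caterpillar whose leaves are, from the top, the ports in this order, and then the spare ports grouped by vertex in the same order.
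\end{construction}

No vertex lies in all edges, so this is a scheme.

\begin{lemma}\label{lem:rank}
If a component~$C$ of a realization contains the ports of $q$ vertices of one edge~$e$, then $\beta(C)\ge2q$.
\end{lemma}
\begin{proof}
Let $G'\subseteq C$ be the union of the pieces of colors $(e,1)$ and~$(e,2)$ rooted at these ports. It has $q$ sources and maximum in-degree at most two, so exactly $\ex(G')+q$ of its nodes have in-degree two. Each of these lies in exactly one piece of either color. Call it \emph{internal} if both pieces belong to the same vertex, and \emph{external} otherwise.

Fix one of the vertices~$v$. Let $F_1$ and~$F_2$ be the smallest subtrees of its two pieces that connect $a_v$, $b_v$ and~$c_v$, and let $o_1$ and~$o_2$ be their roots. Assume that no node has one incoming arc in~$F_1$ and a different one in~$F_2$. Walking upwards from any of the three terminals then shows that, of the paths to it from $o_1$ and~$o_2$, one contains the other. If $o_1=o_2$, then $F_1=F_2$, although their shapes differ. Otherwise, by acyclicity, the same root is the lower one for all three terminals, say~$o_1$. Then all three paths of~$F_2$ pass through~$o_1$, although $F_2$ branches at~$o_2$. Both cases are impossible, so $F_1$ contains an internal node. The terminals $a'_v,b'_v,c'_v$ give a second one. In total, there are at least $2q$ internal nodes.

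Now join two of the $q$ vertices if some of their pieces in~$G'$ intersect. The resulting graph has $\kappa(G')$ components and thus at least $q-\kappa(G')$ edges. A topmost common node of two such pieces is external, and it determines the pair of vertices. Hence, $\ex(G')+q\ge2q+q-\kappa(G')$, which gives $\beta(C)\ge\beta(G')\ge2q$.
\end{proof}

\begin{theorem}\label{thm:many}
There is a constant~$w$ for which the promise version and the constrained version of \HN{} are NP-hard when the number of trees is unbounded. This holds for each of treewidth, scanwidth and directed cutwidth.
\end{theorem}
\begin{proof}
Apply Constructions~\ref{con:color} and~\ref{con:trees} to~$H$. Suppose that $h(\T)\le R$, and let $G$ be the realization from Lemma~\ref{lem:lower}. Then $\ex(G)=\sum_C(\beta(C)-1)\le3$, where $C$ ranges over the components of~$G$. Each component contains a port, so it contributes at least~$1$ by Lemma~\ref{lem:rank}. A component with the ports of $q\ge1$ new vertices contributes at least $2q-1$. Thus, there are exactly three components, each has cycle rank two, and $h(\T)=R$. By Lemma~\ref{lem:rank} again, no component contains the ports of two adjacent vertices. So $H$ is $3$-colorable.

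Conversely, partition the vertices of~$H$ into three independent classes and add one new vertex to each. Both shapes in Construction~\ref{con:color} are displayed by a network~$B$ on six leaves with two reticulations, in which $b$ is attached next to both $a$ and~$c$, and $b'$ next to both $a'$ and~$c'$. Take one copy of~$B$ per class. Replace its root by a path that starts at the first port of the class and receives each further port of the class, in order, at a new reticulation. Replace each of its six leaves by a caterpillar on the corresponding terminals of the class, again in order. Pieces of the same color belong to different classes, so this is a binary realization~$G$, and $\ex(G)=3$. Hence, $N(G)$ has $R$ reticulations and, by the previous paragraph, is optimal.

To order $N^\circ(G)$, first list the ports, each with its parent in~$S$ and the reticulation receiving it. Then list the three copies of~$B$. Then list the remaining nodes vertex by vertex, advancing simultaneously along the skeleton and the caterpillars. Each step lists a constant number of nodes. A cut between two steps contains at most one skeleton arc and at most $18$ arcs of~$G$. By Lemma~\ref{lem:upper}, the cutwidth of~$N(G)$ is bounded by a constant, which we take as~$w$.
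\end{proof}

\section{Discussion}\label{sec:disc}

We have classified \HN{} on rooted binary trees with respect to the width of an optimal network. It is fixed-parameter tractable for two trees. For any fixed larger number of trees, it can be solved in $f(w)\cdot n^{O(w)}$ time, and this exponent is optimal under ETH. For unboundedly many trees, it is NP-hard at constant width. Thus, checking a narrow network against a tree is tractable~\cite{IJW23,IJW26}, while constructing a best one from three trees is not.

Two questions about the constrained version remain. The first is whether it is fixed-parameter tractable for two trees. Theorem~\ref{thm:two} does not answer this, because an acyclic agreement forest does not determine the order in which reticulation arcs are attached, and this order affects the width. The second is whether $t$ can be removed from the exponent of~$n$ for treewidth, as it can for scanwidth.

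Our reductions only separate $R$ from $R+1$ reticulations. In the three-tree reduction, the constant-width network of Lemma~\ref{lem:narrow} is within $O(k)$ reticulations of the optimum. This leaves room for good approximations in fixed-parameter time. It would also be interesting to know whether the hardness persists for unrooted trees or for restricted classes such as tree-child networks.

\begin{thebibliography}{99}\small
\bibitem{ALS91} S.~Arnborg, J.~Lagergren and D.~Seese. Easy problems for tree-decomposable graphs. \emph{J.~Algorithms} 12(2), 1991.
\bibitem{BGMS05} M.~Baroni, S.~Gr\"unewald, V.~Moulton and C.~Semple. Bounding the number of hybridisation events for a consistent evolutionary history. \emph{J.~Math.\ Biol.} 51(2), 2005.
\bibitem{BSW20} V.~Berry, C.~Scornavacca and M.~Weller. Scanning phylogenetic networks is NP-hard. In \emph{Proc.\ SOFSEM}, 2020.
\bibitem{BBB16} R.~van Bevern, R.~Bredereck, L.~Bulteau, C.~Komusiewicz, N.~Talmon and G.~J.~Woeginger. Precedence-constrained scheduling problems parameterized by partial order width. In \emph{Proc.\ DOOR}, 2016. arXiv:1605.00901.
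\bibitem{Bod96} H.~L.~Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J.~Comput.} 25(6), 1996.
\bibitem{BGNS21} H.~L.~Bodlaender, C.~Groenland, J.~Nederlof and C.~M.~F.~Swennenhuis. Parameterized problems complete for nondeterministic FPT time and logarithmic space. In \emph{Proc.\ FOCS}, 2021.
\bibitem{BM26} H.~L.~Bodlaender and M.~Mallem. The parameterized complexity of scheduling with precedence delays: Shuffle Product and Directed Bandwidth. arXiv:2605.03727, 2026.
\bibitem{BS07a} M.~Bordewich and C.~Semple. Computing the minimum number of hybridization events for a consistent evolutionary history. \emph{Discrete Appl.\ Math.} 155(8), 2007.
\bibitem{BS07b} M.~Bordewich and C.~Semple. Computing the hybridization number of two phylogenetic trees is fixed-parameter tractable. \emph{IEEE/ACM Trans.\ Comput.\ Biol.\ Bioinform.} 4(3), 2007.
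\bibitem{BL06} D.~Bryant and J.~Lagergren. Compatibility of unrooted phylogenetic trees is FPT. \emph{Theoret.\ Comput.\ Sci.} 351(3), 2006.
\bibitem{CHKX06} J.~Chen, X.~Huang, I.~A.~Kanj and G.~Xia. Strong computational lower bounds via parameterized complexity. \emph{J.~Comput.\ Syst.\ Sci.} 72(8), 2006.
\bibitem{CFK15} M.~Cygan, F.~V.~Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{HRS10} D.~H.~Huson, R.~Rupp and C.~Scornavacca. \emph{Phylogenetic Networks}. Cambridge University Press, 2010.
\bibitem{IJW23} L.~van Iersel, M.~Jones and M.~Weller. Embedding phylogenetic trees in networks of low treewidth. \emph{Discrete Math.\ Theor.\ Comput.\ Sci.} 25(2), 2023. arXiv:2207.00574.
\bibitem{IJW26} L.~van Iersel, M.~Jones and M.~Weller. Tree Containment parameterized by scanwidth. arXiv:2605.31071, 2026.
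\bibitem{IKLWZ16} L.~van Iersel, S.~Kelk, N.~Leki\'c, C.~Whidden and N.~Zeh. Hybridization number on three rooted binary trees is EPT. \emph{SIAM J.~Discrete Math.} 30(3), 2016.
\bibitem{IL13} L.~van Iersel and S.~Linz. A quadratic kernel for computing the hybridization number of multiple trees. \emph{Inform.\ Process.\ Lett.} 113(9), 2013.
\bibitem{JJKSW19} R.~Janssen, M.~Jones, S.~Kelk, G.~Stamoulis and T.~Wu. Treewidth of display graphs: bounds, brambles and applications. \emph{J.~Graph Algorithms Appl.} 23(4), 2019.
\bibitem{KISW16} S.~Kelk, L.~van Iersel, C.~Scornavacca and M.~Weller. Phylogenetic incongruence through the lens of monadic second order logic. \emph{J.~Graph Algorithms Appl.} 20(2), 2016.
\bibitem{Knu77} D.~E.~Knuth. A generalization of Dijkstra's algorithm. \emph{Inform.\ Process.\ Lett.} 6(1), 1977.
\bibitem{WZ26} M.~Weller and N.~Zeh. When many trees go to war: on sets of phylogenetic trees with almost no common structure. \emph{Discrete Math.\ Theor.\ Comput.\ Sci.} 28(2), 2026.
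\bibitem{WBZ13} C.~Whidden, R.~G.~Beiko and N.~Zeh. Fixed-parameter algorithms for maximum agreement forests. \emph{SIAM J.~Comput.} 42(4), 2013.
\end{thebibliography}

\end{document}
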